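\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\operatorname{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Elliptic enumeration of tilings of a halved hexagon]{Elliptic enumeration of lozenge tilings of a halved hexagon with two arrays of triangles removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai extended Proctor's formula for a halved hexagon by removing one, and later two, arrays of triangles from the boundary. We prove an elliptic generalization of these enumerations. The lozenges carry theta-function weights, and the zigzag side may be replaced by any descending lattice path, with the weights adapted to it. The tiling generating function is still a simple product. The plain and the $\frac12$-weighted counts of Lai are limiting cases. We also obtain a single $q$-formula for halved hexagons with two arrays removed. When the boundary weights above and below the arrays differ, this formula allows the western array to be detached from the boundary and joined to it by a barrier.
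\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A \emph{plane partition} of shape $\lambda$ is a filling of the Young diagram of $\lambda$ with non-negative integers that weakly decrease along rows and columns. Proctor \cite{Proc} showed that those of staircase shape $(m,m-1,\dots,1)$ with entries at most $c$ are counted by
\[
\prod_{1\le i<j\le m+1}\frac{2c+i+j-1}{i+j-1}.
\]
They correspond to the lozenge tilings of a \emph{halved hexagon}, the region cut from a symmetric hexagon on the triangular lattice by a zigzag path along its vertical axis. Ciucu \cite{Ciucu1} found a companion formula in which the vertical lozenges along the zigzag have weight $\frac12$. For a weighted region $\cR$, we write $\M(\cR)$ for the sum, over all tilings, of the product of the weights of the lozenges.

Rohatgi \cite{Roh} removed a triangle from the northeastern side of the halved hexagon. Lai \cite{L1} replaced this triangle by a \emph{fern}, an array of adjacent triangles of alternating orientations (the name is from \cite{Ciucu2}). He proved one product formula for each of the two boundary weights. He then treated a fern on the zigzag side \cite{L2}, and sixteen families of halved hexagons with two aligned ferns \cite{L3}. Hexagons with two ferns were enumerated by Ciucu and Lai \cite{CL}.

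Less is known for non-constant weights. Lai and Rohatgi \cite{LR} used the \emph{symmetric weight} $(q^z+q^{-z})/2$ for quartered hexagons, and for halved hexagons with dents along the zigzag. Byun and Lai \cite{BL} used it for hexagons with an intrusion and a symmetric fern. The shuffling theorems (see \cite{L4,BL,L6}) give ratios of tiling numbers or generating functions for more general holes. Elliptic weights were introduced for lattice paths by Schlosser \cite{Sch}, and for the full hexagon by Borodin, Gorin and Rains \cite{BGR}. Lai \cite[Problems 3 and 4]{L5} asks for more enumerations with the symmetric weight, and for new weights that give product formulas, in particular for halved hexagons.

In this paper we construct elliptic weights for which a halved hexagon with two ferns has a product formula. The two boundary weights $1$ and $\frac12$ become two values of a continuous parameter $\kappa$, and the western side need not be a zigzag. As far as we know, the result is new already for a zigzag side and a single fern.

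\medskip

Throughout, $[x]$ denotes one of two odd entire functions:
\begin{itemize}
\item the theta function $\theta_1(cx\,|\,\tau)$, with $c$ chosen so that $[j]\neq0$ for all integers $j\ne0$;
\item the \emph{$q$-number} $(q^x-q^{-x})/(q-q^{-1})$ with $q>0$, which means $x$ when $q=1$.
\end{itemize}
We write
\[
[x\pm y]=[x+y][x-y],\qquad [x]_j=[x][x+1]\dotsm[x+j-1],\qquad I(y,j)=\{y,y+1,\dots,y+j-1\}.
\]
The lattice has unit sides and one family of horizontal lines. A \emph{strip} is the band between two consecutive horizontal lines. The \emph{abscissa} of a point is its horizontal coordinate, measured from a lattice vertex, plus a complex parameter $\xi$. A \emph{position} on a horizontal line is the abscissa of the midpoint of a unit segment. Positions are ordered from left to right, and for $X=\{x_1<\dots<x_k\}$ we put
\[
\Delta(X)=\prod_{1\le i<j\le k}[x_j\pm x_i].
\]
A non-horizontal unit edge has \emph{sign} $+1$ if it descends to the right, and $-1$ if it descends to the left. A lozenge that is not vertical is \emph{slanted}. It lies in one strip, and its sign is that of its non-horizontal sides.

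A \emph{generalized quartered hexagon} $\cQ$ is a region made of $m\ge0$ strips. Its northern side and its base are horizontal, its eastern side consists of $m$ edges of sign $+1$, and its western side is an arbitrary path of $m$ non-horizontal edges. A western edge is \emph{outward} if its sign is $-1$, and \emph{inward} otherwise. For a set $X$ of positions on the base, $\cQ(X)$ is obtained by removing the up-pointing unit triangles that stand on $X$.

We now define the weights. Let $\ell$ be the line containing the base, and let $\sigma$ be a complex parameter. Each strip receives two numbers $\beta,\delta$, with
\begin{equation}\label{sumrule}
\beta+\delta=\begin{cases}\sigma+j-\frac12&\text{in the $j$-th strip above $\ell$,}\\ \sigma-j+\frac12&\text{in the $j$-th strip below $\ell$.}\end{cases}
\end{equation}
A lozenge whose center has abscissa $z$ gets the \emph{elliptic weight}
\begin{equation}\label{weight}
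\begin{cases}[2z]&\text{if it is vertical,}\\ [z+\eps\beta][z+\eps\delta]&\text{if it is slanted of sign $\eps$.}\end{cases}
\end{equation}
When $[x]$ is a $q$-number we also use the \emph{reduced weight}, in which the factor $[z+\eps\delta]$ is dropped.

Suppose that the western edge of a strip has sign $\eps_0$ and that its midpoint has abscissa $w$. The \emph{offset} of this edge is the number $\kappa_0$ defined by $\beta=\eps_0(w+\kappa_0)$. We call $\cQ$ \emph{admissible with offset $\kappa$} if
\begin{enumerate}
\item[(i)] every outward edge has offset $\kappa$, and
\item[(ii)] either $\kappa=0$, or every inward edge has offset $0$.
\end{enumerate}
Thus, when $\kappa=0$, each inward edge carries a free parameter.

Our weighted formulas are identities between meromorphic functions of $\xi$, $\sigma$ and the free offsets. We prove them for generic values. By continuity, they hold whenever no denominator vanishes.

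\begin{lem}\label{QH}
Let $\cQ$ be admissible with offset $\kappa$. Let $k$ be the number of its outward edges and $a$ the first position on its base. Put $A=a+\kappa$, $C=1-\sigma-A-k$, and
\[
F(X)=\Delta(X)\prod_{x\in X}\ \prod_{p\in\{A,C\}}\frac{[a+p]_{x-a}}{[a-p+1]_{x-a}}.
\]
Then for every set $X$ of $k$ positions on the base,
\begin{equation}\label{QHeq}
\M(\cQ(X))=\M(\cQ(X^\circ))\,\frac{F(X)}{F(X^\circ)},\qquad\text{where } X^\circ=I(a,k).
\end{equation}
The region $\cQ(X^\circ)$ has only one tiling: its vertical lozenges are packed to the left, and its slanted lozenges all have sign $+1$. For the reduced weight, \eqref{QHeq} holds with the factors for $p=C$ deleted.
\end{lem}

Next we describe the main regions (see Figure \ref{fig}). Fix non-negative integers $g,n,r,\rho$ and a position $a$ on $\ell$, and put $L=a+g$. Consider three consecutive intervals on $\ell$:
\[
\text{the \emph{western fern} }I(a,g),\qquad\text{the \emph{gap} }G=I(L,n+r),\qquad\text{the \emph{eastern fern} }I(L+n+r,\rho).
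\]
Partition the union of the two ferns into two sets $U$ and $D$, in any way. Let $\cQ^+$ and $\cQ^-$ be generalized quartered hexagons with $k^+=n+|U|$ and $k^-=n+|D|$ outward edges. We require that their bases lie on $\ell$, begin at $a$, do not extend beyond the eastern fern, and contain $U\cup G$ and $D\cup G$, respectively. Let $\cR$ be the union of $\cQ^+(U)$ and the mirror image of $\cQ^-(D)$ in $\ell$.

A run of consecutive positions in $U$, or in $D$, forces vertical lozenges which turn it into one triangular hole. So, up to forced lozenges, $\cR$ has two arrays of triangles removed, of arbitrary numbers and sizes.

\begin{figure}\centering
\begin{tikzpicture}[x=0.55cm,y=0.476cm]
\begin{scope}
\clip (2,5)--(6,5)--(8.5,0)--(6,-5)--(1,-5)--(0.5,-4)--(1,-3)--(0.5,-2)--(1,-1)--(0.5,0)--(1.5,2)--(1,3)--cycle;
\foreach \j in {-5,...,5} {\draw[gray!50] (0,\j)--(9,\j);}
\foreach \j in {-3,...,11} {\draw[gray!50] (\j-2,-5)--(\j+3,5); \draw[gray!50] (\j+3,-5)--(\j-2,5);}
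\end{scope}
\draw[thick] (2,5)--(6,5)--(8.5,0)--(6,-5)--(1,-5)--(0.5,-4)--(1,-3)--(0.5,-2)--(1,-1)--(0.5,0)--(1.5,2)--(1,3)--cycle;
\foreach \u in {1,7,8} {\fill (\u-0.5,0)--(\u+0.5,0)--(\u,1)--cycle;}
\foreach \u in {2,6} {\fill (\u-0.5,0)--(\u+0.5,0)--(\u,-1)--cycle;}
\draw[dashed] (-0.7,0)--(9.7,0) node[right] {$\ell$};
\node at (4,0.55) {$G$};
\node at (8.3,3.3) {$\cQ^+$};
\node at (8.3,-3.3) {$\cQ^-$};
\end{tikzpicture}
\caption{A region $\cR$ with $g=2$, $n=1$, $r=2$ and $\rho=3$. The black triangles are removed.}\label{fig}
\end{figure}

We weight $\cR$ by \eqref{sumrule} and \eqref{weight}. Reflecting the lower half in $\ell$ reverses all signs. If we also negate $\beta$ and $\delta$, then the weights and the offsets are unchanged, and $\sigma$ becomes $-\sigma$. This is how we weight $\cQ^-$. Finally, let $T=I(L+r,n)$ be the set of the last $n$ positions of the gap, and put
\begin{equation}\label{Pdef}
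P(u)=\prod_{i=0}^{n-1}\prod_{j=0}^{r-1}\frac{[u+i+j+n+\rho]}{[u+i+j]}.
\end{equation}

\begin{thm}\label{main1}
Assume that $\cQ^+$ is admissible with offset $0$ and that $\cQ^-$ is admissible with offset $\kappa$. Put
\[
p_1=a+\kappa,\qquad p_2=1-\sigma-a-k^+,\qquad p_3=1+\sigma-a-\kappa-k^-.
\]
Then
\begin{equation}\label{main1eq}
\M(\cR)=\M(\cQ^+(U\cup T))\,\M(\cQ^-(D\cup T))\prod_{s\in T}[2s]\cdot\frac{P(L+p_1)\,P(L+p_2)\,P(L+p_3)}{P(2L+r)},
\end{equation}
where the first two factors are the products given by Lemma \ref{QH}. For the reduced weight, the same formula holds with $P(L+p_2)P(L+p_3)$ deleted.
\end{thm}

The basic example is the \emph{homogeneous} weighting. Here every western edge of $\cR$ of sign $-1$ has offset $0$, and every western edge of sign $+1$ has offset $\kappa$. It satisfies the hypothesis for every western side, and it does not single out the line $\ell$. For the halved hexagon it has three parameters $\xi,\kappa,\sigma$, besides the two parameters of the theta function.

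\medskip

We now turn to the symmetric weight. Let $\xi=0$ and let $[x]$ be a $q$-number. Give the slanted lozenges weight $1$, and give a vertical lozenge of abscissa $z$ the weight
\[
\wt(z)=\frac{q^z+q^{-z}}2\quad\text{if }z>0,\qquad\qquad \wt(0)=\frac12 .
\]
We write $\M_q$ for the resulting generating function.

Call $\cQ$ a \emph{zigzag} quartered hexagon if its western edges alternate, the top one being outward. It has \emph{type I} if its northwestern vertex has abscissa $\frac12$, and \emph{type II} if this vertex has abscissa $0$. At $q=1$, type I is unweighted, and type II has weight $\frac12$ along the zigzag. Let $\eta=1$ if the number of strips is even, and $\eta=0$ if it is odd. We shall deduce from Lemma \ref{QH} that, for both types,
\begin{equation}\label{LReq}
\M_q(\cQ(X))=\M_q(\cQ(X^\circ))\,\frac{\Delta(X)\prod_{x\in X}[x]^\eta}{\Delta(X^\circ)\prod_{x\in X^\circ}[x]^\eta}.
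\end{equation}
This is a form of the quartered hexagon formulas of Lai and Rohatgi \cite{LR}.

Let $\cQ^+$ and $\cQ^-$ be zigzag quartered hexagons, with parities $\eta^+$ and $\eta^-$. If they have the same type, define $\cR$ as before. If their types differ, we allow more. Their bases need not begin at the same position, and the western fern may be $I(e,g)$ for \emph{any} position $e\geq0$ on $\ell$. We then put $L=e+g$ and keep the other requirements. The part of $\ell$ to the west of this fern is a \emph{barrier}, which no lozenge may cross.

\begin{thm}\label{main2}
For all four choices of the types of $\cQ^+$ and $\cQ^-$,
\begin{equation}\label{main2eq}
\M_q(\cR)=\M_q(\cQ^+(U\cup T))\,\M_q(\cQ^-(D\cup T))\prod_{s\in T}\wt(s)\cdot\frac{P\big(g+\frac{1+\eta^++\eta^-}2\big)}{P(2L+r)},
\end{equation}
where the first two factors are given by \eqref{LReq}.
\end{thm}

For equal types, this is a limiting case of Theorem \ref{main1}, with $\kappa=-\frac12$ for type I and $\kappa=\frac12$ for type II. At $q=1$ and without a barrier, it concerns regions of the kind enumerated in \cite{L1,L2,L3}. We have not found the case of a barrier in the literature, even at $q=1$.

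To recover the main theorems of \cite{L1}, consider the regions $\cR_{x,y,z}(a_1,\dots,a_N)$ and $\cR'_{x,y,z}(a_1,\dots,a_N)$ defined there. Take
\[
g=0,\qquad n=\lfloor y/2\rfloor,\qquad r=x,\qquad\rho=a_1+\dots+a_N+z.
\]
Divide the eastern fern into blocks of lengths $a_N,\dots,a_1,z$, from left to right. Let $U$ be the union of the blocks $a_i$ with $i$ odd, and let $D$ be the rest. Give $\cQ^+$ and $\cQ^-$ respectively $y-1+2|U|$ and $y-1+2|D|$ strips, and let their bases end with the block $a_1$ and the block $z$. Up to forced lozenges, $\cR$ is then $\cR_{x,y,z}(a_1,\dots,a_N)$ for type I and $\cR'_{x,y,z}(a_1,\dots,a_N)$ for type II. Theorem \ref{main2} gives the following $q$-analog of both enumerations.

\begin{cor}\label{coro}
For these regions, with $\eta=1$ for odd $y$ and $\eta=0$ for even $y$,
\[
\M_q(\cR)=\M_q(\cQ^+(U\cup T))\,\M_q(\cQ^-(D\cup T))\prod_{s\in T}\wt(s)\cdot
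\begin{cases}P(\eta+\frac12)/P(x+\eta+1)&\text{for type I,}\\[2pt] P(\eta+\frac12)/P(x+\eta)&\text{for type II.}\end{cases}
\]
\end{cor}

For example, at $q=1$ we get $\M(\cR_{1,2,1}(1))=2\cdot5\cdot7/\frac52=28$ and $\M(\cR'_{1,2,1}(1))=\frac32\cdot4\cdot7/4=\frac{21}2$, in agreement with \cite{L1}.

\begin{rmk}
The proofs in \cite{L1} use Kuo condensation. We instead cut the region along $\ell$, as Byun \cite{Byun} and Fulmek \cite{Ful} do in their proofs of the shuffling theorem. This leads to a discrete Selberg sum, as in Rosengren's work on the cored hexagon \cite{Ros1}. The sum itself (Lemma \ref{sum}) is known. It is the determinantal case of Warnaar's elliptic $C_n$ sum \cite{War,Ros2}, and Schlosser \cite{Sch} relates sums of this kind to elliptic lattice paths. We include a proof because Lemma \ref{QH} gives a short one. The idea of adapting the weights to an arbitrary shape, so that a product formula survives, is due to Kamioka \cite{Kam}, who treats bounded reverse plane partitions without holes. What is new here is the weight \eqref{weight} for such boundaries, and its compatibility with ferns.
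\end{rmk}

The paper is organized as follows. Section \ref{Background} collects some identities and the interlacing description of tilings. Lemma \ref{QH} is proved in Section \ref{Quarter}. In Section \ref{Proofmain} we derive the main theorems from a summation formula, which is verified in Section \ref{Summation}. Section \ref{Conclusion} contains some final remarks.

\section{Preliminaries}\label{Background}

Both choices of $[x]$ satisfy the classical three-term relation
\begin{equation}\label{Riemann}
[u\pm u'][v\pm v']=[u\pm v][u'\pm v']-[u\pm v'][u'\pm v].
\end{equation}
The $q$-numbers also satisfy $[x\pm c]=[x]^2-[c]^2$. The sign $\propto$ will mean that the left side equals the right side times a factor independent of the variable set of positions.

\begin{lem}\label{four}
If $b+d+p+p'=0$, then
\[
[y+b][y+d][y+p][y+p']-[y-b][y-d][y-p][y-p']=[2y][b+d][b+p][b+p'].
\]
For $q$-numbers and any $b,p$, we have $[y+b][y+p]-[y-b][y-p]=[2y][b+p]$.
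\end{lem}

\begin{proof}
In \eqref{Riemann}, take $u=y+\frac{b+d}2$, $u'=y-\frac{b+d}2$, $v=\frac{b-d}2$ and $v'=\frac{p-p'}2$. For the second identity, expand both sides in powers of $q$.
\end{proof}

The next lemma is a standard elliptic form of the Vandermonde determinant (compare \cite[Lemma 5.3]{War}).

\begin{lem}\label{Vander}
Suppose that each of $\vartheta_0(x),\dots,\vartheta_{k-1}(x)$ is a product of $k-1$ factors of the form $[x\pm c]$. Then $\det(\vartheta_j(x))_{x\in X,\,0\le j<k}\propto\Delta(X)$ for $|X|=k$. For $q$-numbers, products of at most $k-1$ such factors are allowed.
\end{lem}

\begin{proof}
Fix $v,v'$ with $[v\pm v']\ne0$, and put $f_1(x)=[x\pm v]$ and $f_2(x)=[x\pm v']$. By \eqref{Riemann},
\[
[x\pm c]\,[v\pm v']=f_1(x)f_2(c)-f_2(x)f_1(c).
\]
So every $\vartheta_j$ is a form of degree $k-1$ in $f_1,f_2$. Our determinant is therefore a constant multiple of the Vandermonde determinant $\prod_{i<j}(f_1(x_j)f_2(x_i)-f_2(x_j)f_1(x_i))$, which is a constant multiple of $\Delta(X)$. For $q$-numbers, every $\vartheta_j$ is a polynomial of degree less than $k$ in $[x]^2$, and the same argument applies.
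\end{proof}

On each coset of $\mathbb Z$ in $\mathbb C$ that contains no zero of $[\,\cdot\,]$, fix a nowhere vanishing solution of $\Gamma(u+1)=[u]\Gamma(u)$. On $\mathbb Z$, put $\Gamma(j)=[1]_{j-1}$ for $j\ge1$ and $1/\Gamma(j)=0$ for $j\le0$. Define
\[
W_p(x)=\frac{\Gamma(x+p)}{\Gamma(x-p+1)}.
\]
In our proofs $x+p$ will be generic, and $x-p$ will be generic or an integer. The definition gives
\begin{equation}\label{W1}
W_{p+1}(x)=[x\pm p]\,W_p(x),\qquad W_{p+\frac12}\big(x+\tfrac\eps2\big)=[x+\eps p]\,W_p(x)\quad(\eps=\pm1),
\end{equation}
and, whenever $W_p(x)\ne0$,
\begin{equation}\label{W2}
\frac{W_p(x+j)}{W_p(x)}=\frac{[x+p]_j}{[x-p+1]_j}\qquad(j\ge0).
\end{equation}

Let $\ell_0,\dots,\ell_m$ be the horizontal lines of $\cQ$, from top to bottom. Strip $t$ lies between $\ell_{t-1}$ and $\ell_t$. For a tiling of $\cQ(X)$, let $X_t$ be the set of positions of the vertical lozenges centered on $\ell_t$ for $t<m$, and let $X_m=X$. Thus $X_0=\emptyset$.

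\begin{lem}\label{inter}
The tilings of $\cQ(X)$ are in bijection with the sequences $\emptyset=X_0,X_1,\dots,X_m=X$ that interlace in the following sense. If $X_{t-1}=\{y_1<\dots<y_k\}$, then the elements $x_i$ of $X_t$ satisfy
\begin{align*}
x_0<y_1<x_1<\dots<y_k<x_k&\qquad\text{if the western edge of strip $t$ is outward,}\\
y_1<x_1<\dots<y_k<x_k&\qquad\text{if it is inward.}
\end{align*}
The down-pointing triangle below a position $y\notin X_{t-1}$ of $\ell_{t-1}$ lies in a lozenge of sign $-1$ if $y<x_0$ or $y_i<y<x_i$ for some $i$. Otherwise it lies in a lozenge of sign $+1$.
\end{lem}

\begin{proof}
The unit triangles of a strip form a path and alternate in orientation. The last one points up, and the first one points up exactly when the western edge is outward. Delete the down-pointing triangles at $X_{t-1}$ and the up-pointing ones at $X_t$. The rest can be tiled if and only if each remaining piece has an even number of triangles, and this is the stated condition. The tiling is then unique. A piece is tiled by lozenges of sign $-1$ exactly when it begins with an up-pointing triangle.
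\end{proof}

\section{Generalized quartered hexagons and proof of Lemma \ref{QH}}\label{Quarter}

\begin{proof}[Proof of Lemma \ref{QH}]
Let $a_t$ be the first position on $\ell_t$, and let $k_t$ be the number of outward edges above $\ell_t$. Let $Z_t(X)$ be the generating function of the first $t$ strips, with the up-pointing triangles at a $k_t$-set $X$ on $\ell_t$ removed. Put
\[
A_t=a_t+\kappa,\qquad C_t=C-\frac{m-t}2,\qquad \varphi_{t,j}=W_{A_t+j}\,W_{C_t+k_t-1-j}\quad(0\le j<k_t).
\]
We show by induction on $t$ that
\begin{equation}\label{claim}
Z_t(X)\propto\det(\varphi_{t,j}(x))_{x\in X,\ 0\le j<k_t}.
\end{equation}
For $t=0$ both sides equal $1$. Let $t\ge1$.

\medskip

\emph{The weights in strip $t$.} Write $b=\beta+\frac14$ and $d=\delta+\frac14$. The three lozenges that may contain the down-pointing triangle below the position $y$ of $\ell_{t-1}$ have centers at abscissas $y$, $y+\frac14$ and $y-\frac14$. Their weights are
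\begin{equation}\label{lambda}
[2y],\qquad\lambda_+(y)=[y+b][y+d],\qquad\lambda_-(y)=[y-b][y-d].
\end{equation}
The sum $A_t+C_t+k_t$ grows by $1$ with each strip, and it equals $1-\sigma$ at $t=m$. By \eqref{sumrule} we have $b+d=\sigma+m-t+1$. Hence
\begin{equation}\label{balance}
b+d+A_{t-1}+C_{t-1}+k_{t-1}=1.
\end{equation}
The midpoint of the western edge has abscissa $a_{t-1}-\frac34$ if the edge is outward, and $a_{t-1}-\frac14$ if it is inward. Therefore
\begin{equation}\label{bval}
b=\begin{cases}1-A_{t-1}=\frac12-A_t&\text{for an outward edge,}\\ a_{t-1}+\kappa_t&\text{for an inward edge of offset $\kappa_t$.}\end{cases}
\end{equation}

Define $\gamma$ on $\ell_t$ by $\gamma(a_t)=1$ and $\gamma(y+\frac12)=\gamma(y-\frac12)\lambda_-(y)/\lambda_+(y)$ for $y>a_t$. By \eqref{bval}, the argument of each bracket used here either is a positive integer or involves a generic parameter. The same holds for $\lambda_+(a_{t-1})$. So $\gamma$ and $\lambda_+$ are finite and nonzero. Factor out the product of $\lambda_+(y)$ over all positions $y$ of $\ell_{t-1}$. Lemma \ref{inter} then gives
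\begin{equation}\label{transfer}
Z_t(X)\propto\prod_{x\in X}\gamma(x)\ \sum_Y Z_{t-1}(Y)\prod_{y\in Y}\frac{[2y]}{\lambda_+(y)\,\gamma(y+\frac12)},
\end{equation}
where $Y$ runs over the sets that interlace with $X$. Indeed, the product of $\lambda_-(y)/\lambda_+(y)$ over $y_i<y<x_i$ is $\gamma(x_i)/\gamma(y_i+\frac12)$, and over $y<x_0$ it is $\gamma(x_0)$.

\medskip

\emph{Telescoping.} Fix $j$ with $0\le j<k_{t-1}$, and put
\[
p=A_{t-1}+j,\qquad p'=C_{t-1}+k_{t-1}-1-j,\qquad \Phi_j=W_{p+\frac12}W_{p'+\frac12}.
\]
By \eqref{balance}, $b+d+p+p'=0$. So \eqref{W1} and Lemma \ref{four} give
\begin{equation}\label{key}
\lambda_+(y)\,\Phi_j(y+\tfrac12)-\lambda_-(y)\,\Phi_j(y-\tfrac12)=c_j\,[2y]\,\varphi_{t-1,j}(y),
\end{equation}
with $c_j=[b+d][b+p][b+p']$. We have $c_j\neq0$, since $b+d$ and $b+p'$ involve $\sigma$, while $b+p$ either equals $j+1$ or involves $\xi$. Put
\[
\Psi_j=\frac{\Phi_j}{c_j\gamma},\qquad\psi_j(y)=\frac{[2y]\,\varphi_{t-1,j}(y)}{\lambda_+(y)\,\gamma(y+\frac12)}.
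\]
Then \eqref{key} says that $\psi_j(y)=\Psi_j(y+\frac12)-\Psi_j(y-\frac12)$ for $y>a_t$. By the induction hypothesis, the sum in \eqref{transfer} is proportional to $\sum_Y\det(\psi_j(y_i))$. Each $y_i$ ranges over its own interval, so we can sum row by row.

\medskip

\emph{Outward edge.} Here $y_i$ runs between $x_{i-1}$ and $x_i$, and the sum is $\det(\Psi_j(x_i)-\Psi_j(x_{i-1}))$. This equals the determinant with rows $(1,\Psi_0(x_i),\Psi_1(x_i),\dots)$, for $0\le i\le k_{t-1}$. Thus $Z_t(X)$ is proportional to the determinant of the functions $\gamma,\Phi_0,\Phi_1,\dots$ on $X$.

Now $\Phi_j=\varphi_{t,j+1}$. Also, \eqref{balance} and \eqref{bval} give $\frac12-b=A_t$ and $\frac12-d=C_t+k_t-1$. Hence $\varphi_{t,0}=W_{\frac12-b}W_{\frac12-d}$. This function is nonzero at $a_t$, and by \eqref{W2} it satisfies the same recurrence as $\gamma$. So $\gamma$ is a constant multiple of $\varphi_{t,0}$, and \eqref{claim} follows.

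\medskip

\emph{Inward edge.} Here $y_1$ starts at $y=a_{t-1}=a_t-\frac12$. At this point the second term of \eqref{key} vanishes, by admissibility:
\begin{itemize}
\item if $\kappa_t=0$, then $\lambda_-(y)$ contains the factor $[y-b]=[0]$;
\item if $\kappa=0$, then $\Phi_j(y-\frac12)$ contains the factor $1/\Gamma(y-p)=1/\Gamma(-j)=0$.
\end{itemize}
Hence $\psi_j(a_{t-1})=\Psi_j(a_t)$, and the first row sums to $(\Psi_j(x_1))_j$. The other rows sum to differences as before. So the sum is $\det(\Psi_j(x_i))$. Since $\Phi_j=\varphi_{t,j}$ in this case, \eqref{claim} follows again.

\medskip

\emph{End of the proof.} By \eqref{W1},
\[
\varphi_{m,j}(x)=W_A(x)W_C(x)\prod_{i=0}^{j-1}[x\pm(A+i)]\prod_{i=0}^{k-2-j}[x\pm(C+i)].
\]
So \eqref{claim}, Lemma \ref{Vander} and \eqref{W2} give
\begin{equation}\label{QHprop}
\M(\cQ(X))\propto\Delta(X)\prod_{x\in X}W_A(x)W_C(x)\propto F(X).
\end{equation}
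If $X=X^\circ$, then Lemma \ref{inter} forces $X_t=I(a_t,k_t)$ for all $t$, and all slanted lozenges have sign $+1$. Since $F(X^\circ)\neq0$, this determines the constant and proves \eqref{QHeq}.

For the reduced weight, delete all factors that involve $d$, $p'$ or $C_t$. Then $\varphi_{t,j}=W_{A_t+j}$. Equation \eqref{key} holds with $c_j=[b+p]$, by the second identity of Lemma \ref{four}, and \eqref{balance} is not needed. In the last step we use the second statement of Lemma \ref{Vander}. Nothing else changes.
\end{proof}

\section{Proof of the main theorems}\label{Proofmain}

Let $G=I(L,n+r)$ and $T=I(L+r,n)$, and let $p_1,p_2,p_3$ be parameters. For an $n$-subset $S$ of $G$, define
\begin{equation}\label{mu}
\mu(S)=\Delta(S)^2\prod_{s\in S}\Bigg([2s]\prod_{p\in\{L,p_1,p_2,p_3\}}\frac{[L+p]_{s-L}}{[L-p+1]_{s-L}}\prod_{f\in I(L+n+r,\rho)}[f\pm s]\Bigg).
\end{equation}
The \emph{reduced} form of $\mu$ omits the factors for $p_2$ and $p_3$.

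\begin{lem}\label{sum}
If $L+p_1+p_2+p_3=2-2n-\rho$, then
\[
\sum_{S\subseteq G,\ |S|=n}\mu(S)=\mu(T)\,\frac{P(L+p_1)\,P(L+p_2)\,P(L+p_3)}{P(2L+r)}.
\]
For $q$-numbers and any $p_1$, the reduced form of $\mu$ has the sum $\mu(T)P(L+p_1)/P(2L+r)$.
\end{lem}

We prove this in Section \ref{Summation}. The \emph{crossing set} of a tiling of $\cR$ is the set of positions of its vertical lozenges centered on $\ell$. It lies in $G$, and it has $n$ elements by Lemma \ref{inter}. Let $\M_S(\cR)$ be the total weight of the tilings with crossing set $S$.

\begin{lem}\label{cross}
In the setting of Theorem \ref{main1}, we have $\M_S(\cR)\propto\mu(S)$. For the reduced weight, the same holds with the reduced form of $\mu$.
\end{lem}

\begin{proof}
Cutting along $\ell$ gives
\begin{equation}\label{cut}
\M_S(\cR)=\M(\cQ^+(U\cup S))\,\M(\cQ^-(D\cup S))\prod_{s\in S}[2s].
\end{equation}
The pair $(A,C)$ of Lemma \ref{QH} is $(a,p_2)$ for $\cQ^+$ and $(p_1,p_3)$ for $\cQ^-$. Each position of the two ferns lies in exactly one of $U$ and $D$. So \eqref{QHprop} yields
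\[
\M_S(\cR)\propto\Delta(S)^2\prod_{s\in S}\Bigg([2s]\,W_a(s)W_{p_1}(s)W_{p_2}(s)W_{p_3}(s)\prod_{f\in I(a,g)}[s\pm f]\prod_{f\in I(L+n+r,\rho)}[f\pm s]\Bigg).
\]
By \eqref{W1}, $W_a(s)\prod_{f\in I(a,g)}[s\pm f]=W_L(s)$. Now apply \eqref{W2} with $x=L$. For the reduced weight, $W_{p_2}$ and $W_{p_3}$ are absent throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $k^++k^-=2n+g+\rho$, we have
\[
L+p_1+p_2+p_3=g+2-k^+-k^-=2-2n-\rho .
\]
By Lemmas \ref{cross} and \ref{sum}, $\M(\cR)=\sum_S\M_S(\cR)$ equals $\M_T(\cR)$ times the quotient of $P$'s in \eqref{main1eq}. Formula \eqref{cut} for $S=T$ completes the proof. The reduced case is identical.
\end{proof}

\begin{proof}[Proof of \eqref{LReq} and of Theorem \ref{main2}]
Each unit triangle of a region is covered exactly once in every tiling. So dividing the weights of all lozenges that contain a given triangle by the same number divides the weight of every tiling by that number. Also, by Lemma \ref{inter}, the number of vertical lozenges depends neither on the tiling nor on $X$. We apply these two facts to the reduced homogeneous weighting.

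\medskip

\emph{Type I.} Take $\xi=0$ and $\kappa=-\frac12$. All western edges have midpoints at abscissa $\frac14$, so $\beta=-\frac14$ in every strip. The lozenges that contain the down-pointing triangle at position $y>0$ have weights $[y]$, $[y]$ and $[2y]=2\wt(y)[y]$. Dividing by $[y]$, and halving the weights of the vertical lozenges, gives the symmetric weight.

A single region $\cQ$ with these weights is admissible with offset $0$, and its down-pointing triangles do not depend on $X$. Lemma \ref{QH} therefore gives
\[
\M_q(\cQ(X))\propto\Delta(X)\prod_{x\in X}\frac{[2a]_{x-a}}{[1]_{x-a}}.
\]
The last quotient is $1$ if $a=\frac12$ (that is, $\eta=0$), and it is $[x]$ if $a=1$ (that is, $\eta=1$). This proves \eqref{LReq} for type I.

\medskip

\emph{Type II.} Shift all abscissas by a small $\xi>0$, and take $\kappa=\frac12$. Then $\beta=\frac14-\xi$ in the strips whose western edge has sign $-1$, and $\beta=\frac14+\xi$ in the others. Consider the up-pointing triangle at position $x$.
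\begin{itemize}
\item If $x\ne\xi$, the weights of the lozenges containing it tend to $[x]$, $[x]$ and $[2x]$ as $\xi\to0$. Put $\nu(x)=[x]$.
\item If $x=\xi$, it can be covered only by a vertical lozenge or by one of sign $-1$, and both have weight $[2\xi]$. Put $\nu(x)=[2\xi]$.
\end{itemize}
Divide the weights of these lozenges by $\nu(x)$, halve the weights of the vertical lozenges, and let $\xi\to0$. We again obtain the symmetric weight.

In $\cQ(X)$ the up-pointing triangles at $X$ are missing. So, by Lemma \ref{QH}, the rescaled generating function is proportional to
\[
\Delta(X)\prod_{x\in X}\nu(x)\frac{[2a]_{x-a}}{[1]_{x-a}}.
\]
If $a=\frac12+\xi$ (that is, $\eta=1$), the factor for $x$ tends to $[x]$. If $a=\xi$ (that is, $\eta=0$), it equals $[2\xi](1+o(1))$ for every $x$. This proves \eqref{LReq} for type II.

\medskip

\emph{Equal types.} Apply the same rescaling to the whole region $\cR$. It does not change the ratio $\M(\cR)/\M_T(\cR)$, which is $P(2a+g+\kappa)/P(2L+r)$ by Theorem \ref{main1}. Let $\eta=\eta^+=\eta^-$. For type I we have $2a=\eta+1$ and $\kappa=-\frac12$. For type II, in the limit, we have $2a=\eta$ and $\kappa=\frac12$. In both cases $2a+g+\kappa=g+\eta+\frac12$, and every bracket in the ratio has a positive argument. This gives \eqref{main2eq}.

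\medskip

\emph{Different types.} We may assume that $G\neq\emptyset$. Then $L>0$, because $G$ lies on the base of a region of type I. The positions on the base are integers when $\eta=1$ for type I, and when $\eta=0$ for type II. Hence $\eta^++\eta^-=1$. Because of the barrier, all crossing sets lie in $G$. Cut along $\ell$, and use \eqref{LReq} together with $\wt(s)[s]=[2s]/2$. The total weight of the tilings with crossing set $S$ is then proportional to
\[
\Delta(S)^2\prod_{s\in S}\Bigg([2s]\prod_{f\in I(e,g)}[s\pm f]\prod_{f\in I(L+n+r,\rho)}[f\pm s]\Bigg).
\]
For $s=L+j$, we have
\[
\prod_{f\in I(e,g)}[s\pm f]=[L+e+j]_g\,[j+1]_g=[L+e]_g\,[1]_g\cdot\frac{[2L]_j}{[1]_j}\cdot\frac{[g+1]_j}{[L+e]_j}.
\]
So this total weight is proportional to the reduced form of $\mu(S)$ with $p_1=1-e$. No denominator vanishes, and $L+p_1=g+1$. Lemma \ref{sum} now gives \eqref{main2eq}.
\end{proof}

\section{Verifying the summation formula}\label{Summation}

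The sum in Lemma \ref{sum} does not depend on the shape of the western side. We can therefore compute it on a hexagon without holes, where Lemma \ref{QH} applies directly.

\begin{proof}[Proof of Lemma \ref{sum}]
We may assume that $n\ge1$ and that $L,p_1,p_2$ are generic. Put $h=n+\rho$, and write $J(y)=I(y,n)$.

Consider the region $\cR$ with $g=0$, $U=\emptyset$ and $D=I(L+n+r,\rho)$, in which $\cQ^+$ has base $G$ and $n$ strips, $\cQ^-$ has base $G\cup D$ and $h$ strips, and all their western edges are outward. Use the homogeneous weighting with $\kappa=p_1-L$ and $\sigma=1-L-n-p_2$. The parameters $p_1,p_2,p_3$ of Theorem \ref{main1} are then the given ones. After removing the forced lozenges below $D$, this region is a hexagon with sides $r,h,n,r,h,n$, clockwise from the top.

Let $\cQ^*$ be the generalized quartered hexagon obtained by continuing $\cQ^+$ downward through $h$ strips with inward edges. Let $X^*=J(L+r+\frac h2)$ be the set of the last $n$ positions on its base. Removing the forced lozenges above $X^*$ from $\cQ^*(X^*)$ leaves the same hexagon, and we give it the same weights. By Lemma \ref{cross},
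\begin{equation}\label{ratio}
\frac{\sum_S\mu(S)}{\mu(T)}=\frac{\M(\cQ^*(X^*))}{\M_T^*},
\end{equation}
where $\M_T^*$ is the total weight of the tilings of $\cQ^*(X^*)$ with $X_n=T$.

Both $\cQ^+$ and $\cQ^*$ are admissible with offset $0$. Let $F$ and $F^*$ be their functions from Lemma \ref{QH}. For $F$ we have $(A,C)=(L,p_2)$. For $F^*$ the parameter $\sigma$ is replaced by $\sigma-h$, so $(A,C)=(L+\frac h2,p_2+\frac h2)$.

For $y\in I(L,r+1)$, consider the configuration $X_{n+t}=J(y+\frac t2)$, $0\le t\le h$. Let $B(y)$ be the product of the weights of its lozenges that cover down-pointing triangles below $\ell$. The unique tiling of $\cQ^*(J(L+\frac h2))$ has weight $\M(\cQ^+(J(L)))B(L)$. Also, by interlacing, $X_n=T$ forces the configuration with $y=L+r$. Lemma \ref{QH} therefore gives
\begin{align*}
\M(\cQ^*(X^*))&=\M(\cQ^+(J(L)))\,B(L)\,\frac{F^*(J(L+r+\frac h2))}{F^*(J(L+\frac h2))},\\
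\M_T^*&=\M(\cQ^+(J(L)))\,B(L+r)\,\frac{F(J(L+r))}{F(J(L))}.
\end{align*}
Hence the ratio \eqref{ratio} equals $\prod_{y\in I(L,r)}E(y)$, where
\[
E(y)=\frac{B(y)}{B(y+1)}\cdot\frac{F^*(J(y+\frac h2+1))}{F^*(J(y+\frac h2))}\cdot\frac{F(J(y))}{F(J(y+1))}.
\]

We compute the three factors. The set $J(y+1)$ arises from $J(y)$ by replacing $y$ with $y+n$. So
\begin{equation}\label{Fratio}
\frac{F(J(y+1))}{F(J(y))}=\frac{[2y+n+1]_{n-1}}{[2y+1]_{n-1}}\prod_{p\in\{L,p_2\}}\frac{[y+p]_n}{[y-p+1]_n},
\end{equation}
and in the same way
\begin{equation}\label{Fstar}
\frac{F^*(J(y+\frac h2+1))}{F^*(J(y+\frac h2))}=\frac{[2y+h+n+1]_{n-1}}{[2y+h+1]_{n-1}}\prod_{p\in\{L,p_2\}}\frac{[y+p+h]_n}{[y-p+1]_n}.
\end{equation}

In the $t$-th strip below $\ell$, the parameters in \eqref{lambda} satisfy
\[
b=p_1+\tfrac{t-1}2,\qquad b+d=\sigma-t+1=p_1+p_3+h-t.
\]
All slanted lozenges counted in $B(y)$ have sign $+1$. The vertical ones on the upper line of this strip are at $z=y+i+\frac{t-1}2$, for $0\le i<n$. Each of them replaces a factor $\lambda_+(z)$ by $[2z]$. Up to a factor independent of $y$, we therefore find that $B(y)$ equals
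\[
\prod_{i=0}^{n-1}\prod_{t=1}^h\frac{[2y+2i+t-1]}{[y+i+p_1+t-1]\,[y+i+p_3+h-t]}=\prod_{i=0}^{n-1}\frac{[2y+2i]_h}{[y+i+p_1]_h\,[y+i+p_3]_h}.
\]
Using $[u+j]_h/[u]_h=[u+h]_j/[u]_j$, we obtain
\begin{equation}\label{Bratio}
\frac{B(y)}{B(y+1)}=\frac{[2y]_{2n}}{[2y+h]_{2n}}\prod_{p\in\{p_1,p_3\}}\frac{[y+p+h]_n}{[y+p]_n}.
\end{equation}

Since $[u]_{2n}[u+1]_{n-1}/[u+n+1]_{n-1}=[u]_n[u+1]_n$, equations \eqref{Fratio}, \eqref{Fstar} and \eqref{Bratio} combine to
\[
E(y)=\frac{[2y]_n\,[2y+1]_n}{[2y+h]_n\,[2y+h+1]_n}\prod_{p\in\{L,p_1,p_2,p_3\}}\frac{[y+p+h]_n}{[y+p]_n}.
\]
Take the product over $y\in I(L,r)$. By \eqref{Pdef}, the first fraction contributes $1/(P(2L)P(2L+r))$, and each $p$ contributes $P(L+p)$. The factor $P(2L)$ from $p=L$ cancels, which proves the first statement.

For the reduced weight, the factors for $p_2$ are absent from \eqref{Fratio} and \eqref{Fstar}, and those for $p_3$ are absent from \eqref{Bratio}. The same computation proves the second statement.
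\end{proof}

\section{Concluding remarks}\label{Conclusion}

Theorem \ref{main1} also covers full hexagons. Suppose that the western side consists of edges of sign $-1$ followed by edges of sign $+1$. Let $w$ be the common abscissa of the midpoints of the two edges at the corner, and use the homogeneous weighting with $\kappa=\frac12-2w$. Then $b$ increases by $\frac12$ and $d$ decreases by $\frac32$ from each strip to the next. By \eqref{lambda}, moving a vertical lozenge one unit to the right changes the weight of a tiling in the same way as if only the vertical lozenges were weighted, by
\[
\frac{[2z]}{[z\pm(d-\frac12)]\,[z\pm(d-\frac32)]}.
\]
Here $d$ belongs to the strip just above the center of the lozenge. This is the elliptic weight of \cite{BGR}. So we obtain an elliptic enumeration of hexagons with two ferns of the kind studied in \cite{CL}, and other values of $\kappa$ deform it.

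For a general western side, the weights in Theorem \ref{main1} depend on that side. We do not claim that they specialize to the uniform weight, so the theorem gives no plain count for an arbitrary shape. It would be interesting to classify the western sides for which the plain count factors for every choice of the two ferns.

Finally, $P(u)$ is a shifted form of MacMahon's product for an $n\times r\times(n+\rho)$ box. In Theorem \ref{main1}, the quotient of $P$'s does not depend on the orientations of the triangles in the ferns. A bijective explanation of this factor would be welcome, even at $q=1$.

\end{document}
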